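\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Stable nonlocal minimal cones with symmetries]
{On stable nonlocal minimal cones with a continuous symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singularities of nonlocal minimal surfaces are modelled on cones that are
stable for the fractional $s$-perimeter. In dimensions $n\ge4$, these cones
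have been classified only for $s$ close to $1$.

We prove, for every $s\in(0,1)$, that a stable $s$-minimal cone in $\R^4$
which is invariant under some one-parameter group of rotations is a
half-space. As a consequence, minimizers in $\R^4$ with a continuous symmetry
are smooth. We also show that, in dimensions $n\le13$, a stable cone over a
connected homogeneous hypersurface is a half-space or a nonlocal Lawson cone.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns cones $E\subset\R^n$ that solve the nonlocal minimal
surface equation
\begin{equation}\label{eq.H}
\mathrm{p.v.}\int_{\R^n}
\frac{\chi_{\R^n\setminus E}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy=0
\quad\text{for } x\in\partial E\setminus\{0\},
\end{equation}
where $n\ge3$ and $s\in(0,1)$.

\subsection{The fractional perimeter}

Caffarelli, Roquejoffre, and Savin \cite{CRS} introduced the $s$-perimeter of
a set $E$ in a bounded open set $\Omega$,
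\[
P_s(E,\Omega)=\frac12\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}
\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dx\,dy ,
\]
whose Euler--Lagrange equation is \eqref{eq.H}. They showed that blow-ups of
minimizers are minimizing cones, and that a boundary point is regular when its
blow-up is a half-space. The regularity problem thus becomes a problem about
cones.

\begin{defi}
A \emph{regular cone} is an open cone $E\subset\R^n$ whose \emph{link}
$\Gamma=\partial E\cap\Sp^{n-1}$ is a nonempty smooth closed hypersurface of
the sphere, with $E$ lying locally on one side of it. We write
$\Sigma=\partial E\setminus\{0\}$, and $\nu$ is the outer unit normal.

A \emph{stable $s$-minimal cone} is a regular cone that satisfies
\eqref{eq.H} and
\begin{equation}\label{eq.stab}
\iint_{\Sigma\times\Sigma}\frac{|\nu(x)-\nu(y)|^2}{|x-y|^{n+s}}\,\xi(x)^2
\le\iint_{\Sigma\times\Sigma}\frac{|\xi(x)-\xi(y)|^2}{|x-y|^{n+s}}
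\end{equation}
for all Lipschitz functions $\xi$ with compact support in $\Sigma$.
\end{defi}

Integrals over $\Sigma$ and $\Gamma$ are taken with respect to surface
measure, and $\Gamma$ need not be connected. By the second variation formula
of \cite{DPW,FFMMM}, regular minimizing cones are stable.

\subsection{The classification problem}

For the classical perimeter, Simons \cite{Sim} proved that stable cones are
flat when $3\le n\le7$. His identity for the second fundamental form has no
known substitute that gives a result of this kind for \eqref{eq.H}.

Savin and Valdinoci \cite{SV} proved that minimizing cones in $\R^2$ are flat.
Stable cones in $\R^3$ were shown to be flat for $s$ close to $1$ by Cabr\'e,
Cinti, and Serra \cite{CCS}, for $s$ close to $0$ by Tsiamis \cite{Tsi}, and
very recently for all $s$ in \cite{R3}. In higher dimensions the results
require $s$ to be close to $1$. They are due to Caffarelli and Valdinoci
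\cite{CV} for minimizers with $n\le7$, to Chan, Dipierro, Serra, and Valdinoci
\cite{CDSV} for stable cones with $n=4$, and to Dipierro, Serra, Tsiamis, and
Valdinoci \cite{DSTV} for stable cones with $n\le7$. The answer does depend on
$s$, since for small $s$ there is a singular minimizing cone in $\R^7$
\cite{Pal}. The first open case is therefore the following.

\begin{question}\label{q.1}
Let $s\in(0,1)$. Is every stable $s$-minimal cone in $\R^4$ a half-space?
\end{question}

\subsection{Cones with symmetries}

The basic non-flat solutions of \eqref{eq.H} are the \emph{nonlocal Lawson
cones} $\{|x''|>\alpha|x'|\}\subset\R^k\times\R^{n-k}$. D\'avila, del Pino,
and Wei \cite{DPW} found that exactly one $\alpha$ gives a solution, and they
studied its stability for small $s$. Gui, Qian, Wei, and Zhao
\cite[Proposition 3.1]{GQWZ} have now proved that these cones are unstable for
$3\le n\le6$ and all $s\in(0,1)$.

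The link of a Lawson cone is explicit, and its stability is decided by the
sign of one integral. A single continuous symmetry gives much less
information. The link is then an unknown surface in $\Sp^3$, possibly
disconnected, and the group may be any of
\[
(z_1,z_2)\mapsto(e^{ipt}z_1,e^{iqt}z_2),\qquad (z_1,z_2)\in\mathbb C^2 .
\]
These include the rotations about a plane and the Hopf action. It is natural
to ask whether a counterexample can be found in this way.

\begin{question}\label{q.2}
Can a non-flat stable $s$-minimal cone in $\R^4$ have a continuous symmetry?
In low dimensions, are there stable cones over homogeneous hypersurfaces other
than spheres and products of two spheres?
\end{question}

\subsection{Main results}

We answer both parts of Question~\ref{q.2} in the negative, for all values of
$s$. The first theorem is the main one.

\begin{thm}\label{thm.1}
Let $s\in(0,1)$, and let $E\subset\R^4$ be a stable $s$-minimal cone. If the
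group $\{R\in O(4):RE=E\}$ is infinite, then $E$ is a half-space.
\end{thm}

This is only a partial answer to Question~\ref{q.1}, since we do not treat
stable cones with a finite symmetry group. For minimizers it has the following
consequences.

\begin{thm}\label{thm.2}
Let $s\in(0,1)$.
\begin{enumerate}[(a)]
\item Let $E\subset\R^4$ be invariant under a nontrivial one-parameter group
of rigid motions, and let it minimize $P_s$ locally in an open set $\Omega$.
Then $\partial E\cap\Omega$ is smooth. If $\Omega=\R^4$ and
$\partial E\neq\emptyset$, then $E$ is a half-space.
\item There is $M=M(s)$ such that every minimizing cone in $\R^4$ with
nonempty boundary and more than $M$ symmetries in $O(4)$ is a half-space.
\end{enumerate}
\end{thm}

With larger groups we reach higher dimensions.

\begin{thm}\label{thm.3}
Let $s\in(0,1)$, and let $E\subset\R^n$ be a stable $s$-minimal cone.
\begin{enumerate}[(a)]
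\item Let $2\le k\le n-1$ and $(n-2-s)^2<4(k-1)$. If $E$ is invariant under
$SO(k)$ acting on the first $k$ variables, then $E$ is a half-space.
\item Let $n\le13$. Let $G\subset SO(n)$ be a compact connected group whose
principal orbits in $\Sp^{n-1}$ are hypersurfaces with at least three distinct
principal curvatures. Then $E$ is not $G$-invariant.
\item Suppose that $\Gamma$ is an orbit of a compact connected subgroup of
$SO(n)$. If $n\le13$, then $E$ is a half-space or, up to a rotation, a
nonlocal Lawson cone. If $n\le6$, then $E$ is a half-space.
\end{enumerate}
\end{thm}

\begin{rem}
Part (a) covers $SO(3)$ in $\R^5$ for $s>3-2\sqrt2\approx0.17$, and $SO(4)$ in
$\R^6$ for $s>4-2\sqrt3\approx0.54$. In both cases the link is generated by an
unknown curve. The bound $n\le13$ matches the classical theory, where the cone
over a homogeneous hypersurface with three principal curvatures minimizes area
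in $\R^{14}$ \cite{Law}. The last assertion of (c) uses \cite{GQWZ}.
\end{rem}

Several ingredients of the proof are known. We test stability with the modulus
of a vector of Jacobi fields, as Sternberg and Zumbrun \cite{SZ} did, and we
pass to the link by means of the Hardy exponent, as in \cite{DPW}. For a
solution with rotational symmetry, the derivative with respect to the distance
to the axis solves the linearized equation with an additional inverse-square
potential. Comparing this potential with the square of the Hardy exponent is a
technique of Cabr\'e and Capella \cite{CC}, which Fern\'andez-Real and
Ros-Oton \cite{FR1,FR2} applied to axially symmetric free boundaries. Here the
comparison is made in Lemma~\ref{lem.max}. It is a pointwise inequality
between group averages of two kernels, proved by the maximum principle one
orbit at a time, and so it needs no information on the shape of $\Gamma$.

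\subsection{Plan of the paper}

Section~\ref{sec.2} turns stability into an inequality on
$\Gamma\times\Gamma$, with no symmetry assumption. Theorems~\ref{thm.1},
\ref{thm.2}, and \ref{thm.3} are proved in Sections~\ref{sec.3}, \ref{sec.4},
and \ref{sec.5}.

\section{Basic properties of stable cones}\label{sec.2}

Throughout the paper we set
\[
N=\frac{n+s}2,\qquad a=\frac{n-2-s}2,\qquad\text{so that}\qquad 0<a<a+1<N .
\]
In a double integral, a prime on a function means that it is evaluated at the
second point. Define
\[
Q(\xi,\eta)=\iint_{\Sigma\times\Sigma}
\frac{(\nu\cdot\nu')(\xi\eta+\xi'\eta')-\xi\eta'-\xi'\eta}{|x-y|^{n+s}} .
\]
The numerator equals
$(\xi-\xi')(\eta-\eta')-\frac12|\nu-\nu'|^2(\xi\eta+\xi'\eta')$. Hence the
integral converges absolutely if $\xi$ is Lipschitz with compact support in
$\Sigma$, and $\eta$ is locally Lipschitz with $|\eta(x)|\le C(1+|x|)$.
Moreover, \eqref{eq.stab} says that $Q(\xi,\xi)\ge0$.

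\subsection{Jacobi fields}

Rigid motions give solutions of the linearized equation; see \cite{DPW,CCo}
for translations. We include a proof that covers rotations and allows for the
vertex.

\begin{lem}\label{lem.jac}
Let $E$ be a regular cone satisfying \eqref{eq.H}, let $Z$ be a Killing field
of $\R^n$, and let $\eta=Z\cdot\nu$. Then $Q(\xi,\eta)=0$ for all
$\xi\in C^\infty_c(\Sigma)$.
\end{lem}

\begin{proof}
Let $A_\eps(z)=(|z|^2+\eps^2)^{-N}$ and
$H_\eps=A_\eps*(\chi_{\R^n\setminus E}-\chi_E)$, so that
\[
\nabla H_\eps(x)=2\int_\Sigma A_\eps(x-y)\,\nu(y).
\]
If $\Pi$ is the half-space tangent to $E$ at $x\in\Sigma$, then
$H_\eps(x)=2\int(\chi_\Pi-\chi_E)A_\eps(x-y)\,dy$. Since $\Sigma$ is smooth,
$\int_{E\triangle\Pi}|x-y|^{-n-s}dy$ is locally bounded on $\Sigma$. By
\eqref{eq.H} and dominated convergence, $H_\eps\to0$ in
$L^1_{\rm loc}(\Sigma)$. The field $Y=\xi(Z-\eta\nu)$ is tangent to $\Sigma$,
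and so
\begin{equation}\label{eq.Y}
\int_\Sigma Y\cdot\nabla H_\eps
=-\int_\Sigma H_\eps\,\mathrm{div}_\Sigma Y\longrightarrow0 .
\end{equation}

Next, the field $y\mapsto A_\eps(x-y)(Z(y)-Z(x))$ is divergence free and of
size $O(|y|^{1-n-s})$ at infinity. Its flux through $\Sigma$ vanishes, that
is,
\[
\int_\Sigma A_\eps(x-y)\,Z(x)\cdot\nu(y)=\int_\Sigma A_\eps(x-y)\,\eta(y).
\]
Thus \eqref{eq.Y} becomes
$\iint A_\eps(x-y)\,\xi\,\big(\eta'-\eta\,\nu\cdot\nu'\big)\to0$. We
symmetrize in $x$ and $y$, and conclude by dominated convergence.
\end{proof}

\subsection{A family of kernels on the sphere}

For $c<1$ and $0\le\kappa<N$, let
\[
p(\tau,c)=(2\cosh\tau-2c)^{-N},\qquad
K_\kappa(c)=\int_\R e^{\kappa\tau}p(\tau,c)\,d\tau
=\int_\R\cosh(\kappa\tau)\,p(\tau,c)\,d\tau .
\]
Each $K_\kappa$ is smooth, positive, and increasing on $(-\infty,1)$.

\begin{lem}\label{lem.K}
We have
\begin{equation}\label{eq.ode}
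(1-c^2)\frac{d^2K_\kappa}{dc^2}-(2N+1)\,c\,\frac{dK_\kappa}{dc}
=(N^2-\kappa^2)K_\kappa .
\end{equation}
Moreover, for $c\in[-1,1)$ and $\delta=\sqrt{2-2c}$,
\begin{gather}
C^{-1}\delta^{1-n-s}\le K_0(c)\le C\delta^{1-n-s},\label{eq.K0}\\
0\le K_\kappa(c)-K_0(c)\le C\delta^{3-n-s},\qquad
\int_\R\tau^2p(\tau,c)\,d\tau\le C\delta^{3-n-s},\label{eq.K1}
\end{gather}
where $C$ depends only on $n$, $s$, and $\kappa$.
\end{lem}

\begin{proof}
With $P=2\cosh\tau-2c$, we compute
\begin{align*}
p_{\tau\tau}&+(1-c^2)p_{cc}-(2N+1)c\,p_c\\
&=2NP^{-N-1}\big[(N+1)(\cosh\tau+c)-\cosh\tau-(2N+1)c\big]=N^2p .
\end{align*}
Multiplying by $e^{\kappa\tau}$ and integrating by parts gives \eqref{eq.ode}.

The function $P$ is comparable to $\tau^2+\delta^2$ for $|\tau|\le2$, and to
$e^{|\tau|}$ for $|\tau|\ge2$. This gives \eqref{eq.K0}. As $2N>3$, it also
gives $\int\tau^2\cosh(\kappa\tau)\,p\,d\tau\le C\delta^{3-n-s}$, and
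\eqref{eq.K1} follows from $0\le\cosh t-1\le t^2\cosh t$.
\end{proof}

When $c=\omega\cdot\omega'$ for unit vectors $\omega,\omega'$, we have
$\delta=|\omega-\omega'|$. Since $\Gamma$ has dimension $n-2$ and $s<1$,
\begin{equation}\label{eq.int}
\sup_{\omega\in\Gamma}\int_\Gamma|\omega-\omega'|^{3-n-s}\,d\omega'<\infty .
\end{equation}

\subsection{Stability on the link}

We shall use two kinds of vector-valued Jacobi fields $j$ on $\Gamma$, each
with an exponent $\kappa$:
\begin{itemize}
\item[(T)] $j=\pi_V\nu$ and $\kappa=a$, where $\pi_V$ is the orthogonal
projection onto a subspace $V\subset\R^n$;
\item[(R)] $j=\omega\wedge\nu=(\omega_i\nu_l-\omega_l\nu_i)_{i<l}$ and
$\kappa=a+1$.
\end{itemize}
In both cases, each component of $|x|^{\kappa-a}j(x/|x|)$ has the form
$Z\cdot\nu$ for a Killing field $Z$.

\begin{prop}\label{prop.link}
Let $E$ be a stable $s$-minimal cone, and let $(j,\kappa)$ be as in {\rm(T)}
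or {\rm(R)}. Then the function
\[
I(\omega,\omega')=K_0(\omega\cdot\omega')\,|j||j'|
-K_\kappa(\omega\cdot\omega')\,j\cdot j'
\]
is integrable on $\Gamma\times\Gamma$, and $\iint_{\Gamma\times\Gamma}I\le0$.
\end{prop}

\begin{proof}
Write $I=K_0(|j||j'|-j\cdot j')-(K_\kappa-K_0)\,j\cdot j'$. Since
$0\le|j||j'|-j\cdot j'\le\frac12|j-j'|^2$, Lemma~\ref{lem.K} gives
$|I|\le C|\omega-\omega'|^{3-n-s}$. This is integrable by \eqref{eq.int}.

In the coordinates $x=e^t\omega$, $y=e^{t'}\omega'$, the measure
$|x-y|^{-n-s}\,d\mathcal H^{n-1}_x\,d\mathcal H^{n-1}_y$ on
$\Sigma\times\Sigma$ becomes
\[
e^{a(t+t')}\,p(t-t',\omega\cdot\omega')\,dt\,dt'\,d\omega\,d\omega' .
\]
Fix $\zeta\in C_c^\infty(\R)$ with $\int\zeta^2=1$. For each component $j_i$
of $j$, apply Lemma~\ref{lem.jac} with
\[
\eta=e^{(\kappa-a)t}j_i(\omega),\qquad
\xi=e^{-(\kappa+a)t}\zeta(t)^2j_i(\omega).
\]
By Fubini's theorem we may integrate first in $(t,t')$ with
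$\omega\ne\omega'$ fixed, and there each term of the numerator of $Q$ is
separately integrable. Summing over $i$, we obtain
\begin{equation}\label{eq.A}
\iint_{\Gamma\times\Gamma}
\Big[K_a\,(\nu\cdot\nu')\big(|j|^2+|j'|^2\big)-2K_\kappa\,j\cdot j'\Big]=0 .
\end{equation}
In the same way, the inequality $Q(\xi,\xi)\ge0$ for
$\xi=e^{-at}\zeta(t)|j(\omega)|$ reads
\begin{equation}\label{eq.B}
\iint_{\Gamma\times\Gamma}
\Big[K_a\,(\nu\cdot\nu')\big(|j|^2+|j'|^2\big)-2K^\zeta\,|j||j'|\Big]\ge0 ,
\end{equation}
where $K^\zeta(c)=\int\rho(\tau)p(\tau,c)\,d\tau$ and
$\rho(\tau)=\int\zeta(t)\zeta(t+\tau)\,dt$. Now
\[
0\le1-\rho(\tau)=\frac12\int|\zeta(t+\tau)-\zeta(t)|^2dt
\le\frac{\tau^2}2\,\|\dot\zeta\|_{L^2}^2 .
\]
Subtracting \eqref{eq.A} from \eqref{eq.B}, and using \eqref{eq.K1} and
\eqref{eq.int}, we find $\iint I\le C\|\dot\zeta\|_{L^2}^2$ with $C$
independent of $\zeta$. Replace $\zeta$ by $L^{-1/2}\zeta(t/L)$ and let
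$L\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm.1}}\label{sec.3}

We first describe the argument. The function $I$ has no sign, because
$K_\kappa>K_0$. However, $j$ turns as one moves along an orbit of the symmetry
group, while $|j|$ stays constant. We will see that for $n=4$ the resulting
cancellation makes the average of $I$ over each orbit positive wherever
$j\ne0$ at both points. Proposition~\ref{prop.link} then forces $j\equiv0$.

To estimate the averages, we let $\omega$ move into the closed unit ball
$\overline B\subset\R^n$ and use the operator
\[
\cL u=\sum_{i,l}(\delta_{il}-x_ix_l)\,\partial_{il}u-(2N+1)\,x\cdot\nabla u .
\]
It comes from the Caffarelli--Silvestre extension \cite{CS} of homogeneous
functions, with the upper half-sphere projected onto $\overline B$. We need
only three elementary properties of it.

First, by \eqref{eq.ode}, for each unit vector $\omega$ we have
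\begin{equation}\label{eq.LK}
\cL\big[K_\kappa(x\cdot\omega)\big]=(N^2-\kappa^2)K_\kappa(x\cdot\omega)
\quad\text{in }\overline B\setminus\{\omega\}.
\end{equation}

Second, suppose that $u$ is smooth near $x_0\in\overline B$ and that
$u|_{\overline B}$ has a local maximum at $x_0$. Then
\begin{equation}\label{eq.mp}
\cL u(x_0)\le0 .
\end{equation}
This is clear if $|x_0|<1$. On the unit sphere we have
$\cL=\Delta_{\Sp^{n-1}}-(2+s)\partial_r$, and at a boundary maximum
$\Delta_{\Sp^{n-1}}u\le0$ and $\partial_ru\ge0$.

Third, let $F$ be smooth and vector-valued. Where $F\ne0$, set
$\widehat F=F/|F|$ and
\[
\cD(F)=|\nabla\widehat F|^2-|x\cdot\nabla\widehat F|^2 .
\]
Differentiating $|\widehat F|^2=1$ gives
$\widehat F\cdot\cL\widehat F=-\cD(F)$, and therefore
\begin{equation}\label{eq.kato}
\cL|F|=\widehat F\cdot\cL F+\cD(F)\,|F| .
\end{equation}
Since $|x|\le1$, we also have
\begin{equation}\label{eq.tan}
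\cD(F)(x)\ge\sum_i|\partial_{e_i}\widehat F(x)|^2
\quad\text{for any orthonormal vectors $e_i$ orthogonal to $x$.}
\end{equation}

\begin{lem}\label{lem.max}
Let $\cO\subset\Sp^{n-1}$ be a compact connected smooth submanifold, possibly
a point, with normalized volume $\sigma$. Let $w$ be a continuous map from
$\cO$ to the unit sphere of a Euclidean space, and let $0\le\kappa<N$. For
$x\in\overline B\setminus\cO$, set
\begin{equation}\label{eq.F}
F(x)=\int_\cO K_\kappa(x\cdot\theta)\,w(\theta)\,d\sigma(\theta),\qquad
\Phi(x)=\int_\cO K_0(x\cdot\theta)\,d\sigma(\theta).
\end{equation}
Assume that, for some $\lambda>\kappa^2$,
\begin{equation}\label{eq.turn}
\cD(F)\ge\lambda\quad\text{at all points of }\overline B\setminus\cO
\text{ where }F\neq0 .
\end{equation}
Then $|F|\le\Phi-\eps$ in $\overline B\setminus\cO$, where $\eps>0$ depends
only on $n$, $s$, $\kappa$, and $\lambda$.
\end{lem}

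\begin{proof}
Both functions are smooth in a neighbourhood of $\overline B\setminus\cO$.
Put
\[
\gamma=\lambda-\kappa^2,\qquad m=K_0(-1),\qquad
\eps=\frac{\gamma m}{2(N^2+\gamma)} .
\]
Then $\Phi\ge m>\eps$.

We begin with the behaviour near $\cO$. Since $\dim\cO<n+s-1$, the lower bound
in \eqref{eq.K0} and Fatou's lemma show that $\Phi(x)\to\infty$ as $x\to\cO$.
By \eqref{eq.K0} and \eqref{eq.K1}, for each $\beta>0$ there is $C_\beta$ with
$K_\kappa\le(1+\beta)K_0+C_\beta$ on $[-1,1)$. Hence
$|F|\le(1+\beta)\Phi+C_\beta$, and
\[
\limsup_{x\to\cO}\frac{|F(x)|}{\Phi(x)-\eps}\le1 .
\]

Suppose that $T=\sup|F|/(\Phi-\eps)>1$. By the above, the supremum is finite
and is attained at some $x_0\in\overline B\setminus\cO$, where $F(x_0)\ne0$.
The function $u=|F|-T(\Phi-\eps)$ has a maximum at $x_0$, equal to zero. On
the other hand, \eqref{eq.LK}, \eqref{eq.kato}, and \eqref{eq.turn} give, at
$x_0$,
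\[
\cL u\ge(N^2+\gamma)|F|-TN^2\Phi
=T\big[\gamma\Phi-(N^2+\gamma)\eps\big]\ge\frac{T\gamma m}2>0 .
\]
This contradicts \eqref{eq.mp}.
\end{proof}

We now combine the lemma with stability. The criterion is stated for every
$n$, as it will be used again in Section~\ref{sec.5}.

\begin{prop}\label{prop.crit}
Let $E$ be a stable $s$-minimal cone, invariant under a compact connected
group $G\subset SO(n)$. Let $(j,\kappa)$ be as in {\rm(T)} or {\rm(R)}, with
$|j|$ invariant under $G$. For each orbit $\cO\subset\Gamma$ on which
$j\neq0$, define $F$ by \eqref{eq.F} with $w=j/|j|$. If all these functions
satisfy \eqref{eq.turn} with the same $\lambda>\kappa^2$, then $j\equiv0$.
\end{prop}

\begin{proof}
Let $dR$ be the Haar probability measure of $G$. We claim that, for every
$\omega'\in\Gamma$ and almost every $\omega\in\Gamma$,
\begin{equation}\label{eq.avg}
\int_GI(\omega,R\omega')\,dR\ge\eps\,|j(\omega)|\,|j(\omega')| .
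\end{equation}
If $j(\omega')=0$, both sides vanish. Otherwise let $\cO=G\omega'$. For
$\omega\notin\cO$, the left-hand side equals
\[
|j(\omega')|\,\big(|j(\omega)|\,\Phi(\omega)-j(\omega)\cdot F(\omega)\big),
\]
and \eqref{eq.avg} follows from Lemma~\ref{lem.max}. This proves the claim
when $\dim\cO<n-2$.

It remains to consider $\omega\in\cO$ when $\dim\cO=n-2$. For
$\frac12\le r<1$, Lemma~\ref{lem.max} at the point $r\omega$ gives
\[
\int_\cO\big[K_0(r\omega\cdot\theta)
-K_\kappa(r\omega\cdot\theta)\,w(\omega)\cdot w(\theta)\big]\,d\sigma(\theta)
\ge\eps .
\]
We have $2-2r\omega\cdot\theta\ge r|\omega-\theta|^2$ and
$0\le1-w(\omega)\cdot w(\theta)\le C|\omega-\theta|^2$. By Lemma~\ref{lem.K},
the integrand is bounded in absolute value by $C|\omega-\theta|^{3-n-s}$,
uniformly in $r$. Letting $r\uparrow1$ and using \eqref{eq.int}, we obtain
\eqref{eq.avg}.

Finally, $G$ preserves the measure of $\Gamma$. Integrating \eqref{eq.avg},
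and using Fubini's theorem and Proposition~\ref{prop.link}, we get
\[
\eps\Big(\int_\Gamma|j|\Big)^2\le\iint_{\Gamma\times\Gamma}I\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
The symmetry group of $E$ is an infinite compact Lie group, so it contains a
circle subgroup $G=\{e^{tZ}:t\in\R\}$. Normalize the skew-symmetric matrix $Z$
to have operator norm $1$. Then there is a $Z$-invariant plane $V$ on which
$Z$ is a rotation by a right angle; it is a plane in which $G$ turns fastest.
The projection $\pi_V$ commutes with $G$.

Take $j=\pi_V\nu$ and $\kappa=a$. Then $j(R\omega)=Rj(\omega)$ for $R\in G$.
So $|j|$ is invariant, and each function $F$ in Proposition~\ref{prop.crit}
takes values in $V$ and satisfies $F(e^{tZ}x)=e^{tZ}F(x)$. At a point where
$F(x)\ne0$, we differentiate the same relation for $\widehat F$ at $t=0$ and
find
\[
\big|(Zx)\cdot\nabla\widehat F(x)\big|=|Z\widehat F(x)|=1 .
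\]
The vector $Zx$ is orthogonal to $x$ and has length at most $1$. Thus
$\cD(F)\ge1$ by \eqref{eq.tan}. Since $n=4$,
\[
\kappa^2=\Big(1-\frac s2\Big)^2<1 ,
\]
and Proposition~\ref{prop.crit} applies with $\lambda=1$. We conclude that
$\pi_V\nu\equiv0$.

The distributional derivatives of $\chi_E$ along $V$ therefore vanish, and
$E+v=E$ for all $v\in V$. Such a translation takes the vertex to a point of
$\Sigma$, so $E$ is a smooth domain near the origin. Being a cone, it is a
half-space.
\end{proof}

\section{Proof of Theorem~\ref{thm.2}}\label{sec.4}

As usual, a minimizer is normalized so that $\partial E$ is its
measure-theoretic boundary. All cones below have nonempty boundary. We use the
following known facts.

\begin{enumerate}[(i)]
\item Minimizers are compact in $L^1_{\rm loc}$, and their boundaries converge
locally uniformly. Blow-ups at boundary points are minimizing cones. A blow-up
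of a minimizing cone at a nonzero point is, after a rotation, a product
$C\times\R$, and such a product is minimizing if and only if $C$ is
\cite{CRS}.
\item If $E$ is a minimizer in $B_1$ with $0\in\partial E$, and
$\partial E\cap B_1$ lies in a sufficiently thin slab, then $\partial E$ is
smooth near $0$ \cite{CRS,BFV}.
\item Minimizing cones in $\R^2$ are half-planes \cite{SV}. Stable $s$-minimal
cones in $\R^3$ are half-spaces, for all $s\in(0,1)$ \cite{R3}.
\item Blow-downs of a minimizer in all of $\R^n$ are minimizing cones. If one
of them is a half-space, then so is the minimizer \cite{FV}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
By (i)--(iii), minimizing cones in $\R^3$ are regular, hence stable, and hence
half-spaces. By (i) and (ii) again, minimizing cones in $\R^4$ are regular and
stable. Such a cone is a half-space if it is invariant under the translations
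in some direction. By Theorem~\ref{thm.1}, the same holds if it is invariant
under a nontrivial one-parameter group of rotations.

(a) Let $X(x)=Zx+b$ be the generator of the group, so that
$X\cdot\nabla\chi_E=0$ in the sense of distributions. For
$x_0\in\partial E\cap\Omega$, the set $(E-x_0)/r$ is invariant under the flow
of $X(x_0)+rZx$. Letting $r\downarrow0$, we see that a blow-up at $x_0$ is
invariant under the translations along $X(x_0)$ if $X(x_0)\ne0$, and under the
nontrivial group $e^{tZ}$ if $X(x_0)=0$. It is therefore a half-space, and
$x_0$ is a regular point by (i) and (ii).

If $\Omega=\R^4$, let $r\uparrow\infty$ instead. A blow-down is invariant
under $e^{tZ}$ if $Z\ne0$, and under the translations along $b$ if $Z=0$. It
is again a half-space, and we apply (iv).

(b) Suppose that there are non-flat minimizing cones $E_i$ with at least $i$
symmetries. Since $O(4)$ is compact, for large $i$ two of these symmetries are
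very close. Thus $E_i$ is invariant under some $e^{Z_i}$, with $Z_i$
skew-symmetric, $Z_i\neq0$, and $Z_i\to0$. Along a subsequence,
$Z_i/|Z_i|\to Z$ and $E_i$ converges to a minimizing cone $E$. For each $t$,
the powers $e^{\lfloor t/|Z_i|\rfloor Z_i}$ converge to $e^{tZ}$. So $E$ is
invariant under $e^{tZ}$, and it is a half-space. By (i) and (ii), $E_i$ is
smooth at its vertex for large $i$, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm.3}}\label{sec.5}

We recall the facts on homogeneous hypersurfaces that we need, due to Cartan
\cite{Car} and M\"unzner \cite{Mun}. Suppose that a compact connected group
has an orbit of codimension one in $\Sp^{n-1}$. Apart from two orbits of
higher codimension, all orbits are then parallel hypersurfaces. Each has
$g\in\{1,2,3,4,6\}$ distinct principal curvatures
\[
\cot\Big(\varphi+\frac{i\pi}g\Big),\qquad i=0,\dots,g-1,
\]
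for some $\varphi\in(0,\pi/g)$. The number $g$ and the multiplicities $m_i$ do
not depend on the orbit, and $m_{i+2}=m_i$ with indices modulo $g$. The orbits
are round spheres if $g=1$, and products of two round spheres if $g=2$. If
$g=3$, the common multiplicity is $1$, $2$, $4$, or $8$.

\begin{lem}\label{lem.iso}
If $g\ge3$ and $n\le13$, then the principal curvatures $k_1,\dots,k_{n-2}$ of
each of these hypersurfaces satisfy
\[
S:=\sum_{l=1}^{n-2}(1+k_l^2)\ge\frac{n^2}4 .
\]
\end{lem}

\begin{proof}
We have $S=\sum_im_i\sin^{-2}(\varphi+i\pi/g)$, and we use the identity
\[
\sum_{i=0}^{q-1}\sin^{-2}\Big(\varphi+\frac{i\pi}q\Big)
=\frac{q^2}{\sin^2(q\varphi)} .
\]
If $g=3$, then $n=3m_0+2$ is $5$ or $8$, and $S\ge9m_0\ge n^2/4$. If $g=6$,
then $n=3(m_0+m_1)+2\le11$ and $S\ge36$. If $g=4$, then $n=2M+2$ with
$M=m_0+m_1\le5$, and
\[
S=\frac{4m_0}{\sin^22\varphi}+\frac{4m_1}{\cos^22\varphi}
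\ge4\big(\sqrt{m_0}+\sqrt{m_1}\big)^2\ge4M+8\sqrt{M-1}\ge(M+1)^2 .
\]
The last inequality is equivalent to $(M-1)^{3/2}\le8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
(a) The hypothesis says that $a^2<k-1$. For $k=2$ the proof of
Theorem~\ref{thm.1} applies, since it used the dimension only through the
inequality $a^2<1$.

Let $k\ge3$, and take $j=\pi_V\nu$ with $V=\R^k\times\{0\}$. Each function $F$
in Proposition~\ref{prop.crit} takes values in $V$ and satisfies $F(Rx)=RF(x)$
for $R\in SO(k)$. In particular, $F(x)$ is fixed by the stabilizer of $x$.
Where $F\neq0$, we therefore have $\pi_Vx\ne0$ and
$\widehat F=\pm\pi_Vx/|\pi_Vx|$, so that
\[
\cD(F)=\frac{k-1}{|\pi_Vx|^2}\ge k-1>a^2 .
\]
Hence $\pi_V\nu\equiv0$, and $E$ is a half-space as before.

(b) Suppose that $E$ is $G$-invariant. Each component of $\Gamma$ contains an
orbit of codimension one, and so it coincides with that orbit. This time we
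use rotations: let $j=\omega\wedge\nu$ and $\kappa=a+1=(n-s)/2$. Note that
$|j|=1$.

Let $\cO$ be a component of $\Gamma$. It bounds a $G$-invariant domain
$D\subset\Sp^{n-1}$ with outer normal $\nu$. The Killing fields of the sphere
are divergence free, so for $|x|<1$ the divergence theorem in $D$ gives
\[
|\cO|\,F(x)=\int_D\frac{dK_\kappa}{dc}(x\cdot\theta)\;\theta\wedge x\,d\theta
=\nabla h(x)\wedge x,\qquad h(x):=\int_DK_\kappa(x\cdot\theta)\,d\theta .
\]
The function $h$ is $G$-invariant, so $\nabla h$ is orthogonal to the orbits.

Suppose that $0<|x|<1$, that $F(x)\neq0$, and that $\omega=x/|x|$ lies on an
orbit of codimension one, with unit normal $\mathbf n$ in the sphere. By the
previous formula, $\widehat F=\pm\,\omega\wedge\mathbf n$ near $x$. If $e_l$
is a principal direction of that orbit, with principal curvature $k_l$, then
\[
|x|^2\,|\partial_{e_l}\widehat F|^2
=|e_l\wedge\mathbf n-k_l\,\omega\wedge e_l|^2=1+k_l^2 .
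\]
By \eqref{eq.tan} and Lemma~\ref{lem.iso}, $\cD(F)(x)\ge n^2/4$. Such points
$x$ are dense in the set $\{F\ne0\}\subset\overline B\setminus\cO$, where
$\cD(F)$ is continuous. Thus \eqref{eq.turn} holds with
$\lambda=n^2/4>\kappa^2$. Proposition~\ref{prop.crit} gives $j\equiv0$, which
contradicts $|j|=1$.

(c) By (b), the link has $g\le2$. If $g=1$ and $\Gamma$ is not an equator,
then $E$ or its complement is a convex cone strictly smaller than its tangent
half-spaces, and \eqref{eq.H} fails. If $g=2$, then after a rotation
$E=\{|x''|>\alpha|x'|\}$, which is a nonlocal Lawson cone. For $n\le6$ these
cones are unstable by \cite[Proposition 3.1]{GQWZ}.
\end{proof}

\end{document}
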